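\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global continua by shooting]{A shooting proof of the bifurcation of infinitely many global continua in a concave-convex elliptic problem}
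\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35B32; Secondary: 34C23, 35J61}
\keywords{global bifurcation; concave-convex nonlinearity; shooting}

\begin{abstract}
We give a short proof of the theorem of Bartsch and Mandel on radial solutions of the Dirichlet problem for $-\Delta u=f_\la(|x|,u,|\nabla u|)$ in an annulus, with $f_\la$ of concave-convex type: infinitely many continua leave $(\la,u)=(0,0)$, extend to $\la=-\infty$, and accumulate at $\R_{\ge0}\times\{0\}$ and at infinity. The proof rests on shooting and the Poincar\'e-Miranda theorem in a rectangle. It needs no Leray-Schauder degree, time map or blow-up argument. The hypotheses and conclusions are the original ones, with one necessary correction: for $\la<0$ the continua have to be labelled by the number of sign changes instead of the number of nodal annuli. An example shows that the statement is false without this correction.
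\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Dirichlet problem
\begin{equation}\label{eq:ABC}
-\Delta u=\la|u|^{q-2}u+|u|^{p-2}u\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
where $1<q<2<p$, is the standard example of an equation which is sublinear at zero and superlinear at infinity. For subcritical $p$ and small $\la>0$, Ambrosetti, Brezis and Cerami \cite{ABC} found two positive solutions, together with infinitely many solutions of either sign of the energy. Bartsch and Willem \cite{BW} obtained the solutions of negative energy for all $\la>0$ and those of positive energy for all $\la\in\R$. Connected sets of solutions are harder to find, since the equation has no linearization at $u=0$ if $\la\ne0$. In a radial setting, Ambrosetti, Garcia Azorero and Peral \cite{AGP} showed that infinitely many continua, distinguished by nodal properties, branch off from $(\la,u)=(0,0)$.

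Bartsch and Mandel \cite{BM} determined the global behavior of such continua, for all real $\la$, for the problem
\begin{equation}\label{eq:PDE}
-\Delta u=f_\la(|x|,u,|\nabla u|)\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
where $\Om=\{x\in\R^N:\rho_1<|x|<\rho_2\}$ and $0<\rho_1<\rho_2$. Their nonlinearity is comparable to the one in \eqref{eq:ABC}, but it is only continuous in $u$ and need not be odd. Their proof, the only one we know of, obtains a priori bounds by blow-up for $\la\le0$ and by a detailed study of a time map for $\la\ge0$. It then computes a Leray-Schauder degree through a homotopy to a nondegenerate autonomous problem, and concludes with Whyburn's lemma.

Our purpose is to give an elementary proof. Shooting cannot be applied to \eqref{eq:PDE} directly, because the initial value problem is not uniquely solvable and dead cores occur for $\la<0$. We therefore ask for less than a continuum: given a continuous function $\psi(\la,u)$ which is negative for small $u$ and positive for large $u$, we look for \emph{one} solution with $j$ sign changes and $\psi(\la,u)=0$. For a Lipschitz approximation of the equation these are two scalar conditions on two unknowns, namely $\la$ and the initial slope, and the Poincar\'e-Miranda theorem solves them. The condition $\psi=0$ keeps the approximate solutions away from zero and infinity, so passing to the limit requires no a priori bounds for them. A minimal closed set of solutions on which every such $\psi$ has a zero is then connected. The estimates which locate this set come from Sturm's comparison theorem and Taylor's formula.

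Several of these ideas have a history. Rebelo and Zanolin \cite{RZ} constructed branches of nodal solutions by shooting and plane topology. Connected sets of solutions can be obtained from Brouwer's theorem in one more dimension; see Solan and Solan \cite{SS} and Amster \cite{Am}. The use of minimal sets is the classical argument for irreducible continua, for which Alexander \cite{Al} is a reference in the context of bifurcation. From \cite{BM} we retain the change of variables, the energy which excludes double zeros (attributed there to ideas from \cite{RW}), and the general way in which the accumulation and energy statements are deduced once the continua are known.

The paper is organized as follows. Section~\ref{sec:results} states the theorem and explains a correction to its formulation. Section~\ref{sec:transform} passes to the unit interval, Section~\ref{sec:apriori} contains the estimates, and Section~\ref{sec:proof} completes the proof. The appendices are not used in the proof. Appendix~\ref{app:A} shows that the correction is necessary in general, and Appendix~\ref{app:B} that it is unnecessary for autonomous equations such as \eqref{eq:ABC}.

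\section{Statement of results}\label{sec:results}

The hypotheses are those of \cite{BM}. Let $1<q<2<p<\infty$ and $m_1,M_1>0$.
\begin{itemize}
\item[(A1)] $f_\la(r,z,\xi)$ is continuous in $(\la,r,z,\xi)\in\R\times[\rho_1,\rho_2]\times\R\times\R_{\ge0}$ and differentiable in $r$ and $\xi$. Given $\la,s>0$, there is $K_1(\la,s)$ with
\[
|\partial_rf_\la|,\ |\partial_\xi f_\la|\le K_1(\la,s)|f_\la|\qquad\text{whenever }|z|,\xi\le s.
\]
\item[(A2)] If $\la\ge0$, then $m_1(\la|z|^q+|z|^p)\le zf_\la(r,z,\xi)\le M_1(\la|z|^q+|z|^p)$.
\item[(A3)] If $\la\le0$, then $M_1\la|z|^q+m_1|z|^p\le zf_\la(r,z,\xi)\le m_1\la|z|^q+M_1|z|^p$.
\end{itemize}
One more condition enters only in the statement about energies.
\begin{itemize}
\item[(A4)] $f$ does not depend on $\xi$, and with $F_\la(r,z)=\int_0^zf_\la(r,s)\,ds$ one has
\[
\liminf_{|z|\to\infty}\inf_r\frac{zf_\la(r,z)}{F_\la(r,z)}>2\quad(\la\in\R),\qquad
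\limsup_{z\to0}\sup_r\frac{zf_\la(r,z)}{F_\la(r,z)}<2\quad(\la>0).
\]
\end{itemize}
Under (A4) we put $I_\la(u)=\int_\Om\big(\frac12|\nabla u|^2-F_\la(|x|,u)\big)\,dx$.

Let $X=C^1_{rad}(\ov\Om)$, and let $\cS\subset\R\times X$ be the set of classical solutions $(\la,u)$ of \eqref{eq:PDE} with $u\not\equiv0$. The \emph{nodal annuli} of $u$ are the maximal open annuli on which $u$ has no zero. We say that $u$ has \emph{type} $(j,\pm)$ if it has finitely many nodal annuli and their signs, read from the inside outwards, begin with $\pm$ and change exactly $j$ times. Dead cores are allowed. For $j\in\N_0$ set
\[
\cS_j^\pm=\{(\la,u)\in\cS: u\text{ has type }(j,\pm)\}.
\]

\begin{thm}\label{thm:main}
Assume (A1)--(A3). Each $\cS_j^\pm$ has a connected component $\cC_j^\pm$ such that the following holds.
\begin{itemize}
\item[(i)] $\ov{\cC_j^\pm}\setminus\cC_j^\pm=\{(0,0)\}$.
\item[(ii)] The closures of any two of these components meet exactly in $(0,0)$.
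\item[(iii)] $\pr(\cC_j^\pm)=(-\infty,\La_j^\pm]$, where $0<\La_j^\pm<\infty$ and $\La_j^\pm\to\infty$ as $j\to\infty$.
\item[(iv)] $\liminf_{j\to\infty}\cC_j^\pm=\limsup_{j\to\infty}\cC_j^\pm=\R_{\ge0}\times\{0\}$. Moreover, there are numbers $j^\pm(\la)\in\N_0$, equal to $0$ for $\la\le0$, with these properties.
\begin{itemize}
\item[(a)] If $\la>0$, there are $(\la,\un u_j^\pm)\in\cC_j^\pm$, $j\ge j^\pm(\la)$, with $\|\un u_j^\pm\|_{C^1}\to0$. Thus $(\la,0)$ is a bifurcation point. It is not a branching point.
\item[(b)] If $\la\in\R$, there are $(\la,\ov u_j^\pm)\in\cC_j^\pm$, $j\ge j^\pm(\la)$, with $\|\ov u_j^\pm\|_\infty\to\infty$. Thus $\la$ is a bifurcation point from infinity. It is not a branching point from infinity.
\end{itemize}
\item[(v)] If (A4) holds as well, then $I_\la(\un u_j^\pm)\to0^-$ and $I_\la(\ov u_j^\pm)\to\infty$.
\end{itemize}
\end{thm}

Here $\pr(\la,u)=\la$. A point belongs to $\limsup\cC_j^\pm$, respectively $\liminf\cC_j^\pm$, if each of its neighborhoods meets infinitely many, respectively all but finitely many, of the sets. We call $(\la,0)$ a bifurcation point if it is the limit of a sequence in $\cS$, and $\la$ a bifurcation point from infinity if some sequence $(\la_n,u_n)$ in $\cS$ satisfies $\la_n\to\la$ and $\|u_n\|_\infty\to\infty$. (By \eqref{eq:norms} below one may equally use the $C^1$-norm.) One speaks of a branching point if the sequence can be taken in a connected subset of $\cS$.

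\begin{rem}
In \cite[Theorem~2.1]{BM} the same assertions are made with $\cS_j^\pm$ replaced by
\[
\cN_j^\pm=\{(\la,u)\in\cS_j^\pm:u\text{ has exactly }j+1\text{ nodal annuli}\}.
\]
\begin{itemize}
\item[a)] The two sets differ only by solutions with an interior double zero. By Lemma~\ref{lem:simple} they coincide for $\la\ge0$.
\item[b)] With $\cN_j^\pm$ the theorem is false under (A1)--(A4), as we prove in Appendix~\ref{app:A}. For $\la<0$ a positive local minimum may descend to zero along a branch and split a nodal annulus in two. The step of \cite{BM} which fails is the claim, in the proof of Theorem~3.2(i) there, that $\cN_j^\pm$ is open and closed in $\cS$.
\item[c)] For every $f$ for which that claim is true, Theorem~\ref{thm:main} gives the original statement word for word. Indeed, $\cC_j^\pm$ is connected and meets $\cN_j^\pm$ at $\la=0$, so it then lies in $\cN_j^\pm$ and is a component of it. Appendix~\ref{app:B} verifies the claim when $f$ is independent of $r$ and $\xi$.
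\end{itemize}
\end{rem}

\section{Transforming the problem}\label{sec:transform}

Let $\phi:[0,1]\to[\rho_1,\rho_2]$ be the inverse of $r\mapsto c\int_{\rho_1}^rs^{1-N}\,ds$, where $c>0$ is the normalizing constant. If $u(x)=w(|x|)$ and $v=w\circ\phi$, then $v''=(\phi')^2\,(w''+\frac{N-1}{r}w')\circ\phi$. Hence for radial functions \eqref{eq:PDE} is equivalent to
\begin{equation}\label{eq:ODE}
-v''=h_\la(t,v,|v'|)\quad\text{on }[0,1],\qquad v(0)=v(1)=0,
\end{equation}
where $h_\la(t,z,\xi)=\phi'(t)^2f_\la(\phi(t),z,\xi/\phi'(t))$. The function $h$ is continuous, and for suitable $m,M>0$ it has the following properties.
\begin{itemize}
\item[(B1)] Given $\la,s>0$, there is $K$ such that for $|z|,\xi,\tilde\xi\le s$
\[
|h_\la(\tilde t,z,\tilde\xi)-h_\la(t,z,\xi)|\le K\big(|\tilde t-t|+|\tilde\xi-\xi|\big)\,|h_\la(t,z,\xi)|.
\]
\item[(B2)] If $\la\ge0$, then $m(\la|z|^q+|z|^p)\le zh_\la\le M(\la|z|^q+|z|^p)$.
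\item[(B3)] If $\la\le0$, then $M\la|z|^q+m|z|^p\le zh_\la\le m\la|z|^q+M|z|^p$.
\end{itemize}
The last two are immediate, since $\phi'$ is smooth and positive. They imply $|h_\la|\le M(|\la||z|^{q-1}+|z|^{p-1})$, and in particular $h_\la(t,0,\xi)=0$. As for (B1), assumption (A1) says that $\log|f_\la|$ is Lipschitz in $(r,\xi)$ on bounded sets, uniformly in $0<|z|\le s$. The same then holds for $\log|h_\la|$, and exponentiation gives (B1).

We use the space $Y=C^1[0,1]$ with the norm $\|v\|=\max\{\|v\|_\infty,\|v'\|_\infty\}$. The map $u\mapsto v$ is an isomorphism $X\to Y$ which preserves the supremum norm and turns nodal annuli into \emph{nodal intervals}. Let $\Si$ and $\Si_j^\pm$ be the images of $\cS$ and $\cS_j^\pm$. It suffices to prove (i)--(iv) for these sets.

If $(\la,v)$ solves \eqref{eq:ODE}, then both $v$ and $v'$ have a zero, so
\begin{equation}\label{eq:norms}
\|v\|\le\|v''\|_\infty\le M\big(|\la|\|v\|_\infty^{q-1}+\|v\|_\infty^{p-1}\big).
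\end{equation}
By the Arzel\`a-Ascoli theorem, every bounded sequence of solutions in $\R\times Y$ has a subsequence converging to a solution. In particular $\Si$ is closed in
\[
W=\R\times(Y\setminus\{0\}).
\]

\section{A priori estimates}\label{sec:apriori}

We first show that the type is stable under perturbation. For $\la<0$ the reason is that a solution cannot be small on any nodal interval, and for $\la\ge0$ that its zeros are simple. Put $\delta=(2/M)^{1/(p-2)}$.

\begin{lem}\label{lem:height}
Let $w\in C^2[0,1]$ vanish at $0$ and $1$ and satisfy
\begin{equation}\label{eq:onesided}
-w''w\le M|w|^p.
\end{equation}
Then $\max_I|w|\ge\delta$ on each nodal interval $I$, and there are only finitely many such intervals. By (B3) this applies to all solutions of \eqref{eq:ODE} with $\la\le0$.
\end{lem}

\begin{proof}
Let $\beta=\max_I|w|$. On $I$ we have $|w|''\ge-M\beta^{p-1}$. Taylor's formula from a maximum point to an endpoint of $I$ gives $0\ge\beta-\frac12M\beta^{p-1}$, that is, $\beta\ge\delta$. It follows that $|I|\ge\delta/\|w'\|_\infty$.
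\end{proof}

The next lemma is contained in \cite[Proposition~4.3]{BM}, and its proof is a condensed form of the one given there.

\begin{lem}\label{lem:simple}
If $(\la,v)\in\Si$ and $\la\ge0$, then all zeros of $v$ in $[0,1]$ are simple.
\end{lem}

\begin{proof}
It suffices to find a continuous $E\ge0$ which vanishes exactly where $v=v'=0$ and whose Dini derivatives are bounded in modulus by $CE$. By Gronwall's lemma such a function vanishes everywhere or nowhere. If $\la=0$, then $|v''|\le M\|v\|_\infty^{p-2}|v|$, and we take $E=v^2+v'^2$.

If $\la>0$, let $H(t,z,\xi)=\int_0^zh_\la(t,s,\xi)\,ds$ and $E=\frac12v'^2+H(t,v,|v'|)$. Since $h_\la$ has the sign of $z$, the function $H$ is positive for $z\ne0$ and inherits the inequality in (B1). Fix $t$. By \eqref{eq:ODE} the function
\[
\tau\mapsto\tfrac12v'(\tau)^2+H(t,v(\tau),|v'(t)|)
\]
has derivative zero at $\tau=t$. It differs from $E(\tau)$ by at most
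\[
K(1+\|v''\|_\infty)\,|\tau-t|\,H(t,v(\tau),|v'(t)|).
\]
So we may take $C=K(1+\|v''\|_\infty)$.
\end{proof}

\begin{prop}\label{prop:type}
Every $(\la,v)\in\Si$ belongs to some $\Si_j^\pm$. Suppose that $(\la_n,w_n)\to(\la,v)$ in $\R\times Y$, where $w_n\in C^2[0,1]$ vanishes at $0$ and $1$ and satisfies \eqref{eq:onesided} whenever $\la_n<0$. Then $w_n$ has the type of $v$ for large $n$. In particular, the sets $\Si_j^\pm$ form a partition of $\Si$ into relatively open and closed sets.
\end{prop}

\begin{proof}
If $\la\ge0$, then $v$ has only simple zeros. Their number is finite, and neither this number, nor their simplicity, nor the sign of $v'(0)$ is changed by a $C^1$-small perturbation vanishing at $0$ and $1$.

If $\la<0$, then for large $n$ Lemma~\ref{lem:height} applies to both $v$ and $w_n$, and $\|w_n-v\|_\infty<\delta$. Each nodal interval of either function therefore contains a point where the other function has the same sign. List the signs of the nodal intervals of each function from left to right, merging equal neighbors. Each of the two lists is then a subsequence of the other, so they are equal.
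\end{proof}

We shall use Sturm's comparison theorem in the following form: if $v$ has no zero in an open interval $I$ and $-v''/v\ge c$ there, then $c|I|^2\le\pi^2$. Put $\gamma=\frac{p-2}{p-q}$. Distinguishing whether or not $|z|^{p-q}\le\la$, we obtain from (B2)
\begin{equation}\label{eq:quotient}
\frac{h_\la(t,z,\xi)}{z}\ge m\big(\la|z|^{q-2}+|z|^{p-2}\big)\ge m\la^\gamma\qquad(\la>0,\ z\ne0).
\end{equation}

\begin{lem}\label{lem:bounds}
Let $(\la,v)\in\Si_j^\pm$.
\begin{itemize}
\item[(a)] If $\la\le0$, then $\|v\|_\infty\ge\delta$ and $m|\la|\le M\|v\|_\infty^{p-q}$.
\item[(b)] If $\la>0$, then $m\la^\gamma\le(j+1)^2\pi^2$ and $m\la\le(j+1)^2\pi^2\|v\|_\infty^{2-q}$.
\item[(c)] If $|\la|\le L$, then $\|v\|\le C(j,L)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first inequality is Lemma~\ref{lem:height}. The second follows from (B3), because $-v''v\ge0$ at a maximum point of $|v|$.

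(b) By Lemma~\ref{lem:simple} some nodal interval has length at least $1/(j+1)$. Apply Sturm's theorem and \eqref{eq:quotient} to it.

(c) In this part all bounds depend only on $j$, $L$ and the constants in (B2), (B3). We have $\sign(z)h_\la\ge m|z|^{p-1}-ML|z|^{q-1}$. Hence $\sign(z)h_\la\ge-C$ for some $C>0$, and $h_\la/z\to\infty$ uniformly as $|z|\to\infty$. Divide $[0,1]$ into $j+1$ consecutive closed intervals on each of which $v$ does not change sign. On such an interval $J$ the function $y=|v|$ is of class $C^2$ with $y''\le C$, so
\begin{equation}\label{eq:taylor}
0\le y(t)\le y(s)+y'(s)(t-s)+C\qquad(s,t\in J).
\end{equation}
Thus a bound for $|v|+|v'|$ at one point of $J$ bounds $v$ on $J$. It then bounds $v''$ on $J$ by the equation, and hence $v'$. Consecutive intervals share an endpoint, so it suffices to bound $|v|+|v'|$ at a single point of $[0,1]$.

Let $l=1/(3j+3)$ and choose $J$ with $|J|\ge3l$. Take $z_0$ such that $h_\la/z\ge2\pi^2/l^2$ for $|z|\ge z_0$. By Sturm's theorem the middle third of $J$ contains a point $s$ with $y(s)\le z_0$. Now \eqref{eq:taylor} with $t=s\pm l$ gives $l|y'(s)|\le z_0+C$.
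\end{proof}

The lemma has two consequences. First, on each $\Si_j^\pm$,
\begin{equation}\label{eq:ends}
\sup\la<\infty,\qquad \la\to0\ \text{ as }\|v\|\to0,\qquad \la\to-\infty\ \text{ as }\|v\|\to\infty.
\end{equation}
Second, for $0<\eps<1$ the set
\[
\Gamma_\eps=\{(\la,v)\in\Si:\ \la\le1/\eps,\ \eps\le\|v\|\le1/\eps\}
\]
is bounded by (a), and hence compact. By Proposition~\ref{prop:type} it meets only finitely many of the sets $\Si_j^\pm$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call a continuous function $\psi:W\to\R$ \emph{separating} if there is $R>1$ such that
\begin{equation}\label{eq:sep}
\psi(\la,v)<0\quad\text{for }\|v\|\le1/R,\qquad\psi(\la,v)>0\quad\text{for }\|v\|\ge R.
\end{equation}
We recall the planar Poincar\'e-Miranda theorem \cite{Mi}. Two continuous real functions on a closed rectangle have a common zero if the first is $\le0$ on the left side and $\ge0$ on the right side, while the second is $\le0$ on the bottom and $\ge0$ on the top.

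\begin{prop}\label{prop:shoot}
Every separating function has a zero in every $\Si_j^\pm$.
\end{prop}

\begin{proof}
Let $\psi$ and $R$ be as in \eqref{eq:sep}, and put $\kappa=(j+1)\pi$. Choose $L$ so large that $\min\{L,mL^\gamma\}\ge\kappa^2+1$ and $mL\ge MR^{p-q}$.

\smallskip
{\it Step 1: Approximation.} On the box $Q=[-L,L]\times[0,1]\times[-R,R]\times[0,R]$ consider the continuous functions
\[
b_n(\la,t,z,\xi)=\frac{nz\,h_\la(t,z,\xi)+\la}{nz^2+1},\qquad n\ge1.
\]
For $z\ne0$ this is a convex combination of $h_\la/z$ and $\la$, and for $z=0$ it equals $\la$. By the Weierstrass theorem there are polynomials $a_n$ with $b_n-\frac1n\le a_n\le b_n$ on $Q$. From \eqref{eq:quotient}, (B3) and the choice of $L$ we get, on $Q$,
\begin{equation}\label{eq:an}
a_n\ge\kappa^2\ \text{ if }\la=L,\qquad a_n\le0\ \text{ if }\la=-L,\qquad a_n\le M|z|^{p-2}\ \text{ if }\la\le0.
\end{equation}
The functions $|zb_n-h_\la|=|\la z-h_\la|/(nz^2+1)$ decrease pointwise to zero, since $h_\la$ vanishes at $z=0$. So Dini's theorem gives
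\begin{equation}\label{eq:unif}
za_n\to h\qquad\text{uniformly on }Q.
\end{equation}
Extend $a_n|_Q$ to $\R^4$ by composing it with the nearest point projection onto $Q$. The extension is bounded and Lipschitz, and the first two inequalities in \eqref{eq:an} remain valid.

\smallskip
{\it Step 2: Shooting.} Fix $n$. The problem
\[
-w''=a_n(\la,t,w,|w'|)\,w,\qquad w(0)=0,\quad w'(0)=\pm\alpha
\]
has a unique solution $w\in Y$, which depends continuously on $(\la,\alpha)$ and is zero for $\alpha=0$. Choose $\alpha_0\in(0,R)$ such that $\|w\|\le1/R$ for $\alpha=\alpha_0$ and $|\la|\le L$. For $\alpha>0$ uniqueness excludes double zeros. So we can write $\pm(w',\kappa w)=\rho(\cos\theta,\sin\theta)$ with $\rho>0$, $\theta(0)=0$ and $\theta$ continuous in $(t,\la,\alpha)$. This Pr\"ufer angle satisfies
\[
\theta'=\kappa\cos^2\theta+\kappa^{-1}a_n\sin^2\theta.
\]
Consider the functions $\theta(1)-\kappa$ and $\psi(\la,w)$ of $(\la,\alpha)\in[-L,L]\times[\alpha_0,R]$. By \eqref{eq:an} we have $\theta'\le\kappa$ for $\la=-L$ and $\theta'\ge\kappa$ for $\la=L$. By \eqref{eq:sep} we have $\psi<0$ for $\alpha=\alpha_0$ and $\psi>0$ for $\alpha=R$. The Poincar\'e-Miranda theorem yields a pair $(\la_n,w_n)$ with
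\[
\theta(1)=(j+1)\pi,\qquad\psi(\la_n,w_n)=0.
\]
Since $\theta'>0$ wherever $\theta\in\pi\mathbb Z$, the function $w_n$ vanishes at $0$, at $1$ and at exactly $j$ interior points. These zeros are simple, so $w_n$ has type $(j,\pm)$.

\smallskip
{\it Step 3: Passage to the limit.} From $\psi(\la_n,w_n)=0$ we get $1/R<\|w_n\|<R$. Thus $(\la_n,t,w_n,|w_n'|)$ stays in $Q$, and $w_n''$ is uniformly bounded by \eqref{eq:unif}. A subsequence of $(\la_n,w_n)$ converges to some $(\la,v)\in W$. Then $\psi(\la,v)=0$, and \eqref{eq:unif} shows that $(\la,v)\in\Si$. By the last inequality in \eqref{eq:an}, $w_n$ satisfies \eqref{eq:onesided} whenever $\la_n<0$. Hence $v$ has type $(j,\pm)$ by Proposition~\ref{prop:type}.
\end{proof}

\begin{prop}\label{prop:conn}
Each $\Si_j^\pm$ has a component $\cD_j^\pm$ on which $\|v\|$ takes every value in $(0,\infty)$.
\end{prop}

\begin{proof}
The set $\Si_j^\pm$ is closed in $W$. Let $\cF$ be the family of its closed subsets on which every separating function has a zero. By Proposition~\ref{prop:shoot}, $\Si_j^\pm\in\cF$. The zeros of a separating function in $\Si_j^\pm$ form a compact set, since by \eqref{eq:ends} they lie in some $\Gamma_\eps$. Therefore the intersection of a chain in $\cF$ belongs to $\cF$, and Zorn's lemma provides a minimal $A\in\cF$. As $\|v\|-c$ is separating for each $c>0$, the norm takes every positive value on $A$.

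Suppose that $A$ is the union of disjoint nonempty closed sets $A_1,A_2$. By minimality there are separating functions $\psi_i$ without zeros on $A_i$. Then
\[
\psi=\dist(\cdot,A_2)\,\psi_1+\dist(\cdot,A_1)\,\psi_2
\]
is separating, because the two distances have no common zero in $W$. But $\psi$ has no zero on $A$, a contradiction. So $A$ is connected, and we let $\cD_j^\pm$ be the component containing it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC_j^\pm\subset\R\times X$ correspond to $\cD_j^\pm$. We fix the sign and omit it from the notation.

\smallskip
{\it Proof of (i) and (ii).} The set $\cD_j$ is closed in $W$ and contains points with arbitrarily small $\|v\|$. By \eqref{eq:ends} its closure in $\R\times Y$ is $\cD_j\cup\{(0,0)\}$. This is (i), and (ii) follows because different types give disjoint sets.

\smallskip
{\it Proof of (iii).} By \eqref{eq:ends} the interval $\pr(\cD_j)$ is bounded above and unbounded below. Its supremum $\La_j$ is positive, since $\|v\|<\delta$ forces $\la>0$. It is attained, since $\ov{\cD_j}\cap\{\la\ge0\}$ is compact by Lemma~\ref{lem:bounds}(c). That $\La_j\to\infty$ is a consequence of the following claim.

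\smallskip
{\it Let $\la\in\R$ and $0<\eps<1$ with $\la\le1/\eps$. For all large $j$ the set $\cD_j$ contains a point $(\la,v)$ with $\|v\|\ge1/\eps$ and, if $\la>0$, also a point $(\la,v)$ with $\|v\|\le\eps$.}
\smallskip

Take $j$ so large that $\cD_j\cap\Gamma_\eps=\emptyset$, and consider the open sets
\[
U_\infty=\{(\mu,v):\mu<\la,\ \|v\|>1/\eps\},\qquad U_0=\{(\mu,v):\mu<\la,\ \|v\|<\eps\}.
\]
By \eqref{eq:ends}, $\cD_j$ meets $U_\infty$, and it meets $U_0$ if $\la>0$. It is contained in neither, as it has a point with $\|v\|=1$. Being connected, it meets the respective boundary at some $(\mu,v)$. If $\mu<\la$, this point would lie in $\Gamma_\eps$. So $\mu=\la$, which proves the claim.

\smallskip
{\it Proof of (iv).} Let $j(\la)\in\N_0$ be minimal such that $\La_j\ge\la$ for all $j\ge j(\la)$. For these $j$ the set $\{v:(\la,v)\in\cD_j\}$ is nonempty, and it is compact by Lemma~\ref{lem:bounds}. Let $\un v_j$ and $\ov v_j$ be elements of least and greatest norm. The claim gives $\|\un v_j\|\to0$ if $\la>0$, and $\|\ov v_j\|\to\infty$ for every $\la$. By \eqref{eq:norms} also $\|\ov v_j\|_\infty\to\infty$. A connected subset of $\Si$ has a single type by Proposition~\ref{prop:type}. Hence \eqref{eq:ends} excludes branching at $(\la,0)$ for $\la\ne0$ and branching from infinity at any $\la$. This proves (a) and (b).

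By (i) and (a), $\R_{\ge0}\times\{0\}\subset\liminf\cD_j$. Conversely, every point of $\limsup\cD_j$ solves \eqref{eq:ODE}. It is not in $\Si$ by Proposition~\ref{prop:type}, and it is not of the form $(\la,0)$ with $\la<0$ by Lemma~\ref{lem:bounds}(a).

\smallskip
{\it Proof of (v).} Solutions of \eqref{eq:PDE} satisfy $\int_\Om|\nabla u|^2=\int_\Om uf_\la(|x|,u)$. So for every $\nu\in\R$
\[
\nu I_\la(u)=\Big(\frac\nu2-1\Big)\int_\Om|\nabla u|^2+\int_\Om\big(uf_\la(|x|,u)-\nu F_\la(|x|,u)\big).
\]
If $\la>0$, then (A2) and (A4) give $zf_\la<2F_\la$ for small $z\ne0$, uniformly in $r$. The choice $\nu=2$ shows that $I_\la(\un u_j)\to0^-$. For any $\la$, (A2) or (A3) gives $F_\la>0$ for large $|z|$. So (A4) provides $\nu>2$ such that $zf_\la-\nu F_\la$ is bounded below. Radial functions vanishing on $\partial\Om$ satisfy $\|u\|_\infty\le C\|\nabla u\|_{L^2}$ because $\rho_1>0$. Hence $I_\la(\ov u_j)\to\infty$.
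\end{proof}

\appendix

\section{A branch along which a nodal annulus splits}\label{app:A}

\begin{prop}
Let $q=3/2$ and $p=3$. On every annulus there is an $f$ satisfying (A1)--(A4) such that no component of $\cN_0^+$ has both of the properties (i) and (iii).
\end{prop}

\begin{proof}
We construct an equation $-v''=h_\la(x,v)$ on $(0,\pi)$ with Dirichlet conditions. Rescaling the interval and reversing the substitution of Section~\ref{sec:transform} then yields $f$.

\smallskip
{\it Step 1: An equation with one solution in the class.} Let $k$ be the odd function with
\[
k(z)=16z-12\sqrt z+(z-1)_+^2\qquad(z\ge0).
\]
Then $v_0=\sin^4x$ solves $-v''=k(v)$. We show that it is the only solution with a single nodal interval $(a,b)$ and positive sign. Let $v$ be such a solution and $\beta=\max v$. The primitive $P(z)=\int_0^zk$ is negative on $(0,1)$, zero at $1$, and strictly increasing on $[1,\infty)$. From $\frac12v'^2+P(v)=P(\beta)$, evaluated at $a$, we get $\beta\ge1$. Every critical point in $(a,b)$ then has $v=\beta$ and $v''<0$, so there is only one, and
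\[
b-a=2\int_0^1\Big(2\int_\sigma^1\frac{k(\beta\tau)}{\beta}\,d\tau\Big)^{-1/2}d\sigma.
\]
The right side equals $\pi$ for $\beta=1$, as $v_0$ shows. It decreases strictly in $\beta$, since $k(z)/z$ increases strictly for $z>0$. If $\beta>1$, then $v'(a)$ and $v'(b)$ are nonzero, which forces $(a,b)=(0,\pi)$, a contradiction. Hence $\beta=1$ and $(a,b)=(0,\pi)$, and the energy identity gives $v=v_0$.

\smallskip
{\it Step 2: A path of functions.} For $0\le s\le1$ put
\[
y_s=\sin^2x\,(1-s\sin^2x),\qquad v_s=y_s^2.
\]
For $s<1$ the function $v_s$ is positive on $(0,\pi)$, whereas $v_1=\sin^4x\cos^4x$ has two positive nodal intervals. We have
\[
y_s'^2=4(1-2s\sin^2x)^2\sin^2x\cos^2x\le4y_s,
\]
and $y_s''=2$ at every zero of $y_s$. Since $v_s''=2y_s'^2+2y_sy_s''$, compactness gives $C,\eta>0$, independent of $s$, such that
\begin{equation}\label{eq:vs}
2\sqrt{v_s}\le v_s''\le C\sqrt{v_s}\qquad\text{wherever }v_s\le\eta.
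\end{equation}
Take a smooth $\chi:\R\to[0,1]$ with support in $[\frac12,2]$ and $\chi(1)=1$. Let $\omega=\chi(z/v_s(x))$ if $v_s(x)>0$, and $\omega=0$ otherwise. Define
\[
k_s(x,z)=(1-\omega)\,k(z)-\omega\,v_s''(x).
\]
Then $-v_s''=k_s(x,v_s)$, and $k_s=k$ for $|z|\ge2$. The weight $\omega$ is smooth except where $z=v_s(x)=0$, and there $k(z)=v_s''(x)=0$. So $k_s(x,z)$ is continuous in $(s,x,z)$. It is differentiable in $x$ for each $z$, since $k_s(x,0)=0$. By \eqref{eq:vs}, $-zk_s/|z|^q$ lies between two positive constants for small $z\ne0$.

\smallskip
{\it Step 3: The nonlinearity.} Set $h_\la=\la|z|^{q-2}z+|z|^{p-2}z$ for $\la\ge-\frac12$ and for $\la\le-4$. Set $h_{-1}=k$ and $h_{-2-s}=k_s$ for $0\le s\le1$. On the three remaining intervals interpolate affinely in $\la$. Uniformly for $-4\le\la\le-\frac12$, the quotient $-zh_\la/|z|^q$ lies between positive constants for small $z\ne0$, and $zh_\la/|z|^p$ tends to $1$ as $|z|\to\infty$. This gives (B3) with $m$ small and $M$ large, as well as the first condition in (A4). The other inequalities in (A1), (A2) and (A4) concern only $\la\ge0$, where they are clear.

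A component of $\cN_0^+$ with property (iii) contains a point with $\la=-1$, which is $(-1,v_0)$ by Step~1. It therefore contains the path of solutions
\[
\{(\la,v_0):-2\le\la\le-1\}\cup\{(-2-s,v_s):0\le s<1\}.
\]
Its closure contains $(-3,v_1)\notin\cN_0^+$, so (i) fails.
\end{proof}

\section{The autonomous case}\label{app:B}

\begin{prop}
Let $f$ satisfy (A1)--(A3) and be independent of $r$ and $\xi$. Then the number of nodal annuli is locally constant on $\cS$. Consequently $\cN_j^\pm$ is open and closed in $\cS$, and $\cC_j^\pm$ is a component of $\cN_j^\pm$.
\end{prop}

\begin{proof}
At points with $\la\ge0$ this follows from Lemma~\ref{lem:simple}. Let $\la<0$. By (A3) there is $\eta\in(0,\delta)$ such that $F_\mu(z)=\int_0^zf_\mu<0$ for $0<|z|\le\eta$ and all $\mu$ near $\la$. Let $w$ be the radial profile of a solution with such a parameter $\mu$. The function $\frac12w'^2+F_\mu(w)$ has derivative $-\frac{N-1}{r}w'^2\le0$ and is nonnegative at $\rho_2$, so it is nonnegative everywhere. Thus $w'\ne0$ wherever $0<|w|\le\eta$. Together with Lemma~\ref{lem:height} this shows that $|w|$ takes the value $\eta$ exactly twice in each nodal interval, both times with nonzero derivative. The number of such points is unchanged by $C^1$-small perturbations.
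\end{proof}

\begin{thebibliography}{ABC94}

\bibitem[Al81]{Al} J.~C. Alexander, \emph{A primer on connectivity}, in: Fixed Point Theory (Sherbrooke, 1980), Lecture Notes in Math. 886, Springer, 1981, 455--483.

\bibitem[ABC94]{ABC} A. Ambrosetti, H. Brezis and G. Cerami, \emph{Combined effects of concave and convex nonlinearities in some elliptic problems}, J. Funct. Anal. 122 (1994), 519--543.

\bibitem[AGP97]{AGP} A. Ambrosetti, J. Garcia Azorero and I. Peral, \emph{Quasilinear equations with a multiple bifurcation}, Differential Integral Equations 10 (1997), 37--50.

\bibitem[Am21]{Am} P. Amster, \emph{On a theorem by Browder and its application to nonlinear boundary value problems}, arXiv:2112.12803.

\bibitem[BM15]{BM} T. Bartsch and R. Mandel, \emph{Infinitely many global continua bifurcating from a single solution of an elliptic problem with concave-convex nonlinearity}, arXiv:1502.05927. All references in the text are to the arXiv version.

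\bibitem[BW95]{BW} T. Bartsch and M. Willem, \emph{On an elliptic equation with concave and convex nonlinearities}, Proc. Amer. Math. Soc. 123 (1995), 3555--3561.

\bibitem[Mi40]{Mi} C. Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) 3 (1940), 5--7.

\bibitem[RZ00]{RZ} C. Rebelo and F. Zanolin, \emph{On the existence and multiplicity of branches of nodal solutions for a class of parameter-dependent Sturm-Liouville problems via the shooting map}, Differential Integral Equations 13 (2000), 1473--1502.

\bibitem[RW97]{RW} W. Reichel and W. Walter, \emph{Radial solutions of equations and inequalities involving the $p$-Laplacian}, J. Inequal. Appl. 1 (1997), 47--71.

\bibitem[SS23]{SS} E. Solan and O.~N. Solan, \emph{Browder's theorem through Brouwer's fixed point theorem}, Amer. Math. Monthly 130 (2023), 370--374.

\end{thebibliography}

\end{document}
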